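\documentclass[reprint,amsmath,amssymb,aps,prl,letterpaper]{revtex4-1}
\usepackage{braket}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\av}[1]{\left\langle #1\right\rangle_z}

\begin{document}

\title{Spin-Orbit Coupling without Heating in a Coaxial Double Well}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Orbital pseudospins provide spin-orbit coupling for any atomic species using only far-detuned light, but collisions turn the energy of the Raman drive into heat. We show theoretically that this heating is absent when the double well is rolled into a core and a coaxial shell and is driven by a helical lattice. The many-body Hamiltonian is then exactly static in a rotating frame, where the two pseudospin states are the lowest transverse levels. The energy and the population of all other levels obey bounds that hold for all times, atom numbers and repulsive interactions. The spin mixture is miscible, its interactions are adjustable, and the stripe phase is a ground state of the three-dimensional Gross-Pitaevskii functional.
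\end{abstract}

\maketitle

Quantum gases with spin-orbit coupling (SOC) are a route to topological matter and to supersolids~\cite{Goldman2014,YLi2012,Ho2011}. These are equilibrium phases, whereas the coupling is made by driving the atoms with light. How closely they can be approached depends on how fast the drive heats the gas.

Raman transitions between hyperfine states~\cite{Lin2011} have led to detailed studies of the supersolid stripe phase~\cite{Putra2020,Chisholm2026}. In alkali atoms they come with spontaneous emission which cannot be reduced by detuning beyond the fine structure. Dysprosium~\cite{Burdick2016} and clock transitions~\cite{Kolkowitz2017} ease this problem, but rely on a special atomic structure.

Li \textit{et al.}~\cite{Li2016} removed the dependence on internal structure by encoding the spin in the two lowest orbitals of a planar double well. They named three requirements for the stripe phase: far-detuned light, miscible spin states, and slow collisional relaxation. Their scheme meets the third only approximately. One spin state lies an energy $\Delta$ above the other, and collisions release this energy into the free in-plane motion. For instance, the amplitude for $\up\up\to\dn\dn$ is proportional to the overlap of the two orbital densities, which cannot vanish unless the SOC does. The Raman beams also form a moving lattice that can supply energy continuously. When the stripes were observed in this system, their signal lasted about 20~ms. The limit was attributed to heating by the Raman drive, with a possible technical contribution~\cite{Li2017}. Related losses occur for band pseudospins~\cite{Khamehchi2016} and in other periodically driven gases~\cite{Reitter2017,Li2019}.

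Here we give a scheme that keeps the first two properties and has \textit{no} collisional relaxation or drive-induced heating. It uses one internal state and a scalar potential. The two wells are a core and a surrounding shell, and the spin states differ in angular momentum. Conservation laws then close every channel that would release energy, at any strength of the repulsion.

Several ingredients are known. Laguerre-Gauss beams transfer linear and angular momentum to atoms in a single internal state~\cite{Andersen2006}, and helical traps, static or rotating, have been proposed~\cite{Bhattacharya2007,Okulov2012}. Helical waveguides couple the orbital modes of light and sound~\cite{Kartashov2013,Wang2018}. Rotating double rings support equilibrium Josephson vortices along their circumference~\cite{Brand2009}. For internal states, placing the pseudospin lowest in the dressed spectrum is known to prevent its collisional decay~\cite{Campbell2011}. What is new, to our knowledge, is a scalar potential that does this for a miscible orbital doublet, with SOC along an unbounded direction.

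We use cylindrical coordinates $(\rho,\varphi,z)$ and set $\hbar=1$. The atoms move freely along $z$ in a bounded radial potential $U(\rho)$ with a wall at $\rho=R_+$. A Gaussian beam and a Laguerre-Gauss beam of winding $\ell\geq1$ differ by $k$ in axial wave number and by $\delta$ in frequency. Their interference gives
\begin{equation}
V_{\rm Raman}=W(\rho)\cos(\ell\varphi+kz-\delta t),\qquad |W|\leq\Omega .
\label{eq:drive}
\end{equation}
The atoms interact through any central pair potential, with $H_{\rm int}\geq0$. The pattern (\ref{eq:drive}) rotates rigidly at $\omega=\delta/\ell$, while $U$ and $H_{\rm int}$ commute with the total angular momentum $L_z$. The $N$-atom Hamiltonian therefore satisfies $H(t)=e^{-i\omega L_zt}H(0)e^{i\omega L_zt}$, and its propagator is
\begin{equation}
\mathcal U(t)=e^{-i\omega L_zt}e^{-iKt},\qquad K=H(0)-\omega L_z .
\label{eq:K}
\end{equation}
No rotating-wave or high-frequency approximation is involved.

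A static frame protects the spin states only if they lie at the bottom of its spectrum. Let $h=p_\perp^2/2m+U-\omega L_z$ be the transverse Hamiltonian of one atom, up to a constant. We show in the Supplement that, for every $\ell$, a core-shell potential can be chosen so that the two lowest states of $h$ are
\begin{equation}
\ket{\dn}=f_\dn(\rho),\qquad \ket{\up}=f_\up(\rho)e^{i\ell\varphi},
\label{eq:doublet}
\end{equation}
with $f_\sigma>0$. The first sits in the core and the second circulates in the shell. Their energies are $\mp\delta_0$, where $\delta_0$ is tuned through zero by $\delta$. All other levels lie at or above some $\Gamma>0$. The barrier between core and shell makes the overlap of $f_\up$ and $f_\dn$ as small as desired while $\Gamma$ stays finite.

Within the doublet, $V_{\rm Raman}$ has only the spin-flip element $\beta e^{ikz}$, where $\beta=\frac12\int Wf_\up f_\dn\,d^2\rho$. The spin-conserving moving lattice and the counter-rotating term of Ref.~\cite{Li2016} vanish in this subspace by symmetry. Shifting the momenta of the two states by $\pm k/2$ gives
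\begin{equation}
H_{\rm SOC}=\frac{(p+\alpha\sigma_z)^2}{2m}+\beta\sigma_x+\delta_0\sigma_z,\qquad\alpha=\frac k2 .
\label{eq:SOC}
\end{equation}
For $\Omega\leq\Gamma/4$, the two lowest exact bands lie within $4\Omega^2/\Gamma$ of those of Eq.~(\ref{eq:SOC}) wherever the latter are below $\Gamma/2$. For a stronger drive the form (\ref{eq:SOC}) persists with renormalized parameters, provided a gap to the third level remains.

Our main result concerns the interacting gas. Let $N_{\rm ex}$ count the atoms outside the doublet, and let $T_z=\sum_ip_{z,i}^2/2m$. For $\Omega\leq\Gamma/4$, every initial state satisfies, at every time $t$,
\begin{multline}
\frac1N\Big\langle T_z+H_{\rm int}+\frac\Gamma2N_{\rm ex}\Big\rangle_t\\
\leq\frac{\langle K\rangle_0}{N}+\sqrt{\beta^2+\delta_0^2}+\frac{4\Omega^2}{\Gamma}.
\label{eq:bound}
\end{multline}
Suppose the gas starts in the doublet, with any spin composition, and with $\langle T_z+H_{\rm int}\rangle=Ne$. Then
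\begin{equation}
\frac{\langle N_{\rm ex}\rangle_t}{N}\leq\frac{2e+4\sqrt{\beta^2+\delta_0^2}}{\Gamma}+\frac{8\Omega^2}{\Gamma^2}.
\label{eq:leak}
\end{equation}
Neither bound involves $t$ or the length of the tube. The splitting of the spin states in the laboratory frame does not appear either, so it is never released as heat. For arbitrary $\Omega$ the same quantities remain bounded, and the ground and Gibbs states of $K$ are exactly stationary in the rotating frame.

The rotation is essential. The planar drive of Ref.~\cite{Li2016} is also static in some frame, namely one moving at a velocity $\mathbf v$. There the kinetic energy is $(\mathbf p-m\mathbf v)^2/2m$, which is gauge equivalent to $\mathbf p^2/2m$. By the no-node theorem~\cite{Wu2009} the lowest state is unique and travels with the lattice, so the spin states are excited states. The Coriolis term in $K$ removes this restriction. Rotation does not help in an infinite plane, however. The axis would have to be normal to the plane, and $K$ would then be unbounded below.

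We now turn to a condensate with contact coupling $g$. Angular momentum conservation forbids $\up\up\to\up\dn$, $\up\dn\to\dn\dn$ and $\up\up\to\dn\dn$. The interactions left in the doublet are
\begin{equation}
g_{\sigma\sigma}=g\!\int\! f_\sigma^4\,d^2\rho,\qquad g_{\up\dn}=2g\!\int\! f_\up^2f_\dn^2\,d^2\rho .
\label{eq:g}
\end{equation}
Raising the barrier takes $g_{\up\dn}/g_{\sigma\sigma}$ continuously to zero. We may thus assume $g_{\up\dn}<\min(g_{\up\up},g_{\dn\dn})$, and we set $\delta_0=0$. At mean line density $\bar n$, the undriven two-component gas is then mixed, with spin fractions $\nu_\sigma>0$ and chemical potential $\mu=\bar n\sum_{\sigma'}g_{\sigma\sigma'}\nu_{\sigma'}$.

Because $K$ is conserved, it makes sense to ask for the ground state of the full three-dimensional Gross-Pitaevskii (GP) functional, with no restriction to two modes. Put $E_k=k^2/2m$. Fix the trap, the shape of $W$ and $\mu/E_k$, and take a periodic tube whose length is any multiple of $2\pi/k$. We prove two statements, with constants independent of that length.

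(1) For bounded $\beta/E_k$, the ground-state energy per atom equals that of the two-component model (\ref{eq:SOC}), (\ref{eq:g}) up to $O(E_k^2/\Gamma)$. The fraction of atoms outside the doublet is $O(E_k^2/\Gamma^2)$.

(2) For small $\beta/E_k$ and $E_k/\Gamma$, the line density $n(z)$ of \textit{every} ground state is modulated at wave number close to $k$, with contrast
\begin{equation}
\mathcal C=\frac{4\beta\sqrt{\nu_\up\nu_\dn}}{E_k+2\mu}+O\!\left(\frac{\beta^2}{E_k^2}+\frac{E_k}{\Gamma}\right).
\label{eq:contrast}
\end{equation}

The potential is invariant under a continuous screw motion, and a state with this symmetry has constant $n(z)$. For $E_k/\Gamma\ll\beta/E_k\ll1$, Eq.~(\ref{eq:contrast}) therefore shows that the symmetry is spontaneously broken. The stripes in $n(z)$ are at rest in the laboratory. For equal populations the leading term is the known perturbative contrast of the two-component model~\cite{Martone2021}, and it reduces to the value $2\beta/E_k$ used in Ref.~\cite{Li2017} when $\mu\ll E_k$. Here it describes the ground state of a single-component gas with contact interactions.

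A tight-binding estimate, not used in the proofs, indicates the scales. A thin shell of radius $R$ has levels $Bj^2$, with $B=1/2mR^2$. This gives $\omega\approx2\ell B$ and $\Gamma\approx B$. The nonrotating shell state lies $\Delta=\ell^2B$ above the core state and couples to it by tunneling $J$. For $J\ll\Delta$ one finds $\beta\approx W(R)J/2\Delta$ and $g_{\up\dn}\approx2(J/\Delta)^2g_{\up\up}$. At $R=0.6\;\mu$m, $B/2\pi$ is about 0.6~kHz for $^{23}$Na and 2~kHz for $^7$Li.

The scheme has costs. It has one free direction instead of two, and its gap is well below the 37~kHz offset of Ref.~\cite{Li2016}. Equation~(\ref{eq:K}) tolerates axial confinement and a $z$-dependent $W$, but not a trap that breaks axial symmetry, which would bring back some heating. A trap of finite depth allows escape through the centrifugal barrier. Three-body loss and residual photon scattering are unchanged. Finally, Eq.~(\ref{eq:contrast}) is a mean-field result, and fluctuations limit the range of the order in a very long tube. We report no experiment or simulation.

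In conclusion, a coaxial double well turns orbital spin-orbit coupling into an equilibrium problem. The collisional relaxation that a planar double well can only slow down is forbidden, while far-detuned light and adjustable interactions are retained. Any additional potential that rotates at $\omega$ preserves Eq.~(\ref{eq:K}), so position-dependent Zeeman fields and lattices can be added without opening a heating channel.

\newpage
\onecolumngrid

\section{Core-shell doublet}

Take $U=0$ in the core $\rho<R_c$, $U=V_b$ in the barrier $R_c<\rho<R_-$, and $U=U_s$ in the shell $R_-<\rho<R_+$. Define $B_c=1/2mR_c^2$ and $B_\pm=1/2mR_\pm^2$. Choose the radii and $\omega$ so that
\begin{equation}
(2\ell-1)B_-<\omega<\min\{(2\ell+1)B_+,\,B_c\}.
\label{eq:window}
\end{equation}
This is possible for every $\ell$ if the shell is thin and the core is small. For $\ell=1$, an example is $R_c:R_-:R_+=0.8:1:1.5$ with $\omega=7B_-/6$.

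We begin with $V_b=\infty$. Let $c_j$ and $s_j$ be the lowest laboratory-frame energies with $L_z=j$ in the core and in the shell. Fix $U_s$ by $s_\ell-\ell\omega=c_0$, so that these two states are degenerate in the rotating frame. The radial problem depends on $j$ only through $j^2/2m\rho^2$. Bounding $\rho$ by the edges of each well, the variational principle gives
\begin{align*}
c_j-j\omega-c_0&\geq j\,(jB_c-\omega)&&(j\geq1),\\
s_j-j\omega-c_0&\geq(j-\ell)\,[(j+\ell)B_+-\omega]&&(j>\ell),\\
s_j-j\omega-c_0&\geq(\ell-j)\,[\omega-(j+\ell)B_-]&&(0\leq j<\ell).
\end{align*}
All three right-hand sides are positive by (\ref{eq:window}). A level with $j<0$ lies $2|j|\omega$ above its partner with $|j|$. Radial excitations lie strictly above the lowest level of the same well and the same $j$. The spectrum is discrete, so the doublet is separated from the rest by a positive gap.

For finite $V_b$ we use monotone convergence~\cite{Simon1978}: the operators of an increasing family of closed semibounded quadratic forms converge, in the strong resolvent sense, to the operator of the limiting form. Our resolvents are compact and decreasing, so they converge in norm. In each sector $j$, the eigenvalues and the simple eigenfunctions therefore tend to those for $V_b=\infty$. Only finitely many sectors matter, because the rotating-frame energy in sector $j$ is at least $\min U+B_+j^2-\omega j$.

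Let $E_j$ be the lowest laboratory energy in sector $j$, and reset $\omega=(E_\ell-E_0)/\ell$. This frequency tends to the one chosen above. For all large $V_b$, the states (\ref{eq:doublet}) are thus exactly degenerate, and the gap is bounded away from zero. A small change of $\delta$ keeps a gap and gives $\delta_0=(E_\ell-E_0-\delta)/2$. We place the zero of $h$ midway between the two levels.

The $f_\sigma$ are radial ground states, so they are strictly positive for $0<\rho<R_+$ at finite $V_b$. Hence $\beta>0$ for any $W\geq0$ that is not identically zero. As $V_b\to\infty$ the orbitals converge in $L^2$ and stay bounded in $H^1$, so they converge in $L^4$. Their limits have disjoint supports. Therefore $g_{\up\dn}\to0$, while $g_{\up\up}$ and $g_{\dn\dn}$ have positive limits. All three depend continuously on $V_b$.

\section{Spin-orbit Hamiltonian and heating bound}

For one atom, $K_1=p_z^2/2m+h+w$ with $w=W\cos(\ell\varphi+kz)$. Let $P$ project on the doublet and put $Q=1-P$. Integration over $\varphi$ gives
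$$
PwP=\beta\left(e^{ikz}\ket{\up}\bra{\dn}+e^{-ikz}\ket{\dn}\bra{\up}\right).
$$
The substitution $\psi\to e^{ikz\sigma_z/2}\psi$ turns $PK_1P$ into Eq.~(\ref{eq:SOC}). Only $w$ connects $P$ with $Q$, and
$$
2|\langle P\psi,wQ\psi\rangle|\leq\frac{4\Omega^2}{\Gamma}\|P\psi\|^2+\frac\Gamma4\|Q\psi\|^2 .
$$
For $\Omega\leq\Gamma/4$ we also have $Q(h+w)Q\geq\frac34\Gamma Q$. Together these give
\begin{equation}
K_1\geq P\left(K_1-\frac{4\Omega^2}{\Gamma}\right)P+Q\left(\frac{p_z^2}{2m}+\frac\Gamma2\right)Q .
\label{eq:op}
\end{equation}

We sum (\ref{eq:op}) over the atoms, add $H_{\rm int}$, and use $P(h+w)P\geq-\sqrt{\beta^2+\delta_0^2}\,P$. The result is
$$
K\geq T_z+H_{\rm int}+\frac\Gamma2N_{\rm ex}-N\left(\sqrt{\beta^2+\delta_0^2}+\frac{4\Omega^2}{\Gamma}\right).
$$
The operators $T_z$, $H_{\rm int}$ and $N_{\rm ex}$ commute with $L_z$, so their expectation values are the same in both frames. In the rotating frame $\langle K\rangle$ is constant. This proves Eq.~(\ref{eq:bound}). A state in the doublet has $\langle K\rangle_0/N\leq e+\sqrt{\beta^2+\delta_0^2}$, which gives Eq.~(\ref{eq:leak}). For arbitrary $\Omega$, the bound $w\geq-\Omega$ gives instead $K\geq T_z+H_{\rm int}+\Gamma N_{\rm ex}-N(\Omega+|\delta_0|)$.

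The bands are labeled by the conserved screw momentum $p=p_z-k\Lambda$, where $\Lambda=L_z/\ell-1/2$. At fixed $p$,
$$
K_1(p)=\frac{(p+k\Lambda)^2}{2m}+h',\qquad h'=h+W\cos\ell\varphi .
$$
Let $E_\mp(p)$ be the eigenvalues of (\ref{eq:SOC}), and $\epsilon_\mp(p)$ the two lowest eigenvalues of $K_1(p)$. The min-max principle and (\ref{eq:op}) give $E_\mp-4\Omega^2/\Gamma\leq\epsilon_\mp\leq E_\mp$ whenever $E_+\leq\Gamma/2$.

For a strong drive, let $P'$ project on the two lowest states of $h'$, and put $Q'=1-P'$. Suppose that $h'\geq\Gamma'$ on the range of $Q'$. Choose the spin basis in which $P'\Lambda P'=\lambda_0+\lambda\sigma_z$. Then
$$
P'K_1(p)P'=\frac{(p+k\lambda_0+k\lambda\sigma_z)^2}{2m}+P'\left(h'+E_k\Lambda Q'\Lambda\right)P' .
$$
The last term is a Hermitian $2\times2$ matrix independent of $p$. After a spin rotation about $z$, and up to shifts of $p$ and of the energy, this is again Eq.~(\ref{eq:SOC}), with $\alpha=k\lambda$. Call its eigenvalues $E'_\mp$, and assume $d=\Gamma'-E'_+>0$.

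The block that connects $P'$ with $Q'$ has norm $\tau=\|Q'(2pk\Lambda+k^2\Lambda^2)P'\|/2m$. This is finite because the eigenfunctions of $h'$ lie in $H^2$. The off-diagonal part of $K_1(p)$ is bounded below by $-(\tau^2/d)P'-dQ'$, and $Q'K_1(p)Q'\geq\Gamma'Q'$. Hence
$$
E'_\mp-\tau^2/d\leq\epsilon_\mp\leq E'_\mp .
$$
For $|p|\lesssim k$ the error is of order $E_k^2/d$.

\section{Two-component limit of the condensate}

We measure $z$ in units of $1/k$ and energies in units of $E_k$, and define
$$
\eta=E_k/\Gamma,\quad b=\beta/E_k,\quad\gamma=g\bar n/E_k,\quad\hat h=h/\Gamma,\quad\hat w=w/\beta .
$$
The bracket $\av{\cdot}$ is the average over the tube, and $\|\cdot\|$ is the $L^2$ norm on the cross section. At $\delta_0=0$ we have $\hat h\geq Q$. The GP energy per atom in the rotating frame is
$$
\mathcal E[\Psi]=\av{\int\Big(|\partial_z\Psi|^2+\eta^{-1}\Psi^*\hat h\Psi+b\hat w|\Psi|^2+\frac\gamma2|\Psi|^4\Big)d^2\rho},\qquad\av{\|\Psi\|^2}=1 .
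$$
We write $\Psi=\Phi+u$, with $\Phi=a_\up(z)\ket{\up}+a_\dn(z)\ket{\dn}$ and $u=Q\Psi$. For $u=0$ the energy is that of the two-component model,
$$
\mathcal E_2[a]=\av{|a'|^2+2b\,{\rm Re}(a_\up^*a_\dn e^{iz})+\tfrac12\mathbf n\cdot G\mathbf n},\qquad n_\sigma=|a_\sigma|^2,\quad G_{\sigma\sigma'}=\bar ng_{\sigma\sigma'}/E_k .
$$
The matrix $G$ is positive definite, and $\sum_{\sigma'}G_{\sigma\sigma'}\nu_{\sigma'}=\mu_0\equiv\mu/E_k$ for both $\sigma$. In what follows $b$ is bounded and $\eta$ is small. The constants $C$, and those implied by $O(\cdot)$, do not depend on $b$, $\eta$ or the length.

A minimizer $\Psi$ exists on the bounded domain, lies in $H^2$, and solves
\begin{equation}
-\partial_z^2\Psi+\eta^{-1}\hat h\Psi+b\hat w\Psi+\gamma|\Psi|^2\Psi=\mu_\Psi\Psi .
\label{eq:GP}
\end{equation}
The trial state $a_\sigma=\sqrt{\nu_\sigma}$ gives $\mathcal E[\Psi]\leq\mu_0/2$. Since $\hat w$ is bounded, each nonnegative term of $\mathcal E$ is at most $C$. It follows that $\mu_\Psi\leq C$ and $\av{\|u\|^2}\leq C\eta$.

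We first bound the line density $n(z)=\|\Psi\|^2=|a|^2+\|u\|^2$ pointwise. Let $S=\pi R_+^2$. Equation~(\ref{eq:GP}), together with $\hat h\geq0$ and $\int|\Psi|^4\geq n^2/S$, gives
$$
\tfrac12n''\geq(\gamma/S)\,n\,(n-n_0),\qquad n_0=S(\mu_\Psi+b\sup|\hat w|)/\gamma .
$$
Multiplying by $\max(n-n_0,0)$ and integrating over $z$ shows that $n\leq n_0\leq C$. So $|a|$ and $\|u\|$ are uniformly bounded. The orbitals are bounded functions, so $|\Phi|\leq C$ as well.

By convexity, $|\Psi|^4\geq|\Phi|^4+4|\Phi|^2{\rm Re}(\Phi^*u)$. The terms of the drive that contain $u$ are $O(\|u\|)$, and the first two terms of $\mathcal E$ do not mix $\Phi$ with $u$. Hence
\begin{equation}
\mathcal E[\Psi]\geq\mathcal E_2[a]+\av{\eta^{-1}\langle u,\hat hu\rangle-C\|u\|}
\geq\mathcal E_2[a]+\frac{\av{\langle u,\hat hu\rangle}}{2\eta}-C\eta .
\label{eq:lower}
\end{equation}
Normalizing $a$ changes $\mathcal E_2$ by $O(\av{\|u\|^2})=O(\eta)$. Conversely, $\mathcal E[\Psi]\leq\min\mathcal E_2$, because two-component states are admissible trial states. We conclude that
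\begin{equation}
0\leq\min\mathcal E_2-\mathcal E[\Psi]\leq C\eta,\qquad\av{\|u\|^2}\leq\av{\langle u,\hat hu\rangle}\leq C\eta^2 .
\label{eq:reduction}
\end{equation}
This is statement (1).

We also need the equations of motion for $a$. Projecting (\ref{eq:GP}) on the doublet gives
\begin{equation}
-a_\sigma''+b\,e^{\pm iz}a_{\bar\sigma}+\big[(G\mathbf n)_\sigma-\mu_\Psi\big]a_\sigma=F_\sigma ,
\label{eq:proj}
\end{equation}
where $\bar\sigma$ is the opposite spin and the upper sign is for $\sigma=\,\up$. The remainder obeys $|F_\sigma|\leq C(\|u\|+\int|u|^3d^2\rho)$. In two dimensions, the Gagliardo-Nirenberg inequality gives $\int|u|^3\leq C\|u\|^2\|\nabla_\perp u\|$. Moreover $\|\nabla_\perp u\|^2\leq C\langle u,\hat hu\rangle$, because $U$ is bounded, $\|L_zu\|\leq R_+\|\nabla_\perp u\|$, and $\hat h\geq Q$. Equation~(\ref{eq:reduction}) then yields $\av{|F_\sigma|}\leq C\eta$.

\section{Stripe contrast}

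Define the excess energy
$$
X=\av{|a'|^2+\tfrac12(\mathbf n-\boldsymbol\nu)\cdot G(\mathbf n-\boldsymbol\nu)} .
$$
Expanding the interaction about $\boldsymbol\nu$ gives
$$
\mathcal E_2[a]=\tfrac12\mu_0+X+2b\,{\rm Re}\av{a_\up^*a_\dn e^{iz}}-\mu_0\av{\|u\|^2}.
$$
An integration by parts shows that $|\av{a_\up^*a_\dn e^{iz}}|\leq\av{|a||a'|}\leq\sqrt X$. By (\ref{eq:lower}), $\mathcal E_2[a]\leq\mu_0/2+C\eta$. Thus $X-2b\sqrt X\leq C\eta$, and
\begin{equation}
X\leq4b^2+C\eta .
\label{eq:X}
\end{equation}
From now on $b$ is small too.

Write $a_\sigma=r_\sigma e^{i\theta_\sigma}$ and $x_\sigma=r_\sigma-\sqrt{\nu_\sigma}$. Since $|x_\sigma|\leq|n_\sigma-\nu_\sigma|/\sqrt{\nu_\sigma}$, we have $\av{|x|^2}\leq CX$. The local phase of the stripes is $\Theta=z+\theta_\dn-\theta_\up$.

This phase is undefined at zeros of $a_\sigma$, so we introduce a fixed smooth cutoff $0\leq\xi(r_\up,r_\dn)\leq1$. It equals 1 near $(\sqrt{\nu_\up},\sqrt{\nu_\dn})$ and vanishes if either $r_\sigma\leq\sqrt{\nu_\sigma}/2$. Then $1-\xi\leq C|x|^2$. On the support of $\xi$ we have $|\theta_\sigma'|\leq C|a'|$. Put $A=\xi e^{i\Theta}$, and define the contrast by
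$$
\mathcal C=2\,\big|\av{(n-1)A^*}\big| .
$$
For $n=1+c\cos\Theta$ with constant $\theta_\sigma$ and $\xi=1$, this returns $|c|$. For $q=1,2$,
\begin{equation}
(\xi e^{iq\Theta})'=iq\,\xi e^{iq\Theta}+O(|a'|),\qquad\text{so that}\qquad\av{\xi e^{iq\Theta}}=O(\sqrt X).
\label{eq:carrier}
\end{equation}
The second relation holds because a derivative averages to zero. The first shows that $A$ is a wave whose root-mean-square deviation from the wave number $k$ is $O(k\sqrt X)$.

Multiply (\ref{eq:proj}) by $e^{-i\theta_\sigma}$ and take the real part. On the support of $\xi$,
\begin{equation}
-r_\sigma''+r_\sigma\theta_\sigma'^{\,2}+b\,r_{\bar\sigma}\cos\Theta+\big[G(\mathbf n-\boldsymbol\nu)\big]_\sigma r_\sigma+(\mu_0-\mu_\Psi)r_\sigma={\rm Re}(e^{-i\theta_\sigma}F_\sigma).
\label{eq:amp}
\end{equation}
We first average this equation against $\xi$. The first two terms give $O(X)$, the first after an integration by parts. The third gives $O(b)$, the fourth $O(\sqrt X)$, and the right-hand side $O(\eta)$. Since $\av{\xi r_\sigma}$ is bounded away from zero, $\mu_\Psi-\mu_0=O(b+\sqrt\eta)$.

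Next we average (\ref{eq:amp}) against $A^*$, and write $y_\sigma=\av{x_\sigma A^*}$. Using (\ref{eq:carrier}), and integrating by parts twice in the first line, we find
\begin{align*}
\av{-r_\sigma''A^*}&=-i\av{x_\sigma'A^*}+O(X)=y_\sigma+O(X),\\
\av{r_\sigma\theta_\sigma'^{\,2}A^*}&=O(X),\\
b\av{r_{\bar\sigma}\cos\Theta\,A^*}&=\tfrac b2\av{r_{\bar\sigma}\xi(1+e^{-2i\Theta})}=\tfrac b2\sqrt{\nu_{\bar\sigma}}+O(b\sqrt X),\\
\av{[G(\mathbf n-\boldsymbol\nu)]_\sigma r_\sigma A^*}&=2\sqrt{\nu_\sigma}\sum_{\sigma'}G_{\sigma\sigma'}\sqrt{\nu_{\sigma'}}\,y_{\sigma'}+O(X),\\
(\mu_0-\mu_\Psi)\av{r_\sigma A^*}&=O\big((b+\sqrt\eta)\sqrt X\big).
\end{align*}
By (\ref{eq:X}), every error term is $O(b^2+\eta)$, and so is the average of the right-hand side of (\ref{eq:amp}). We multiply by $\sqrt{\nu_\sigma}$, sum over $\sigma$, and use $\sum_\sigma\nu_\sigma G_{\sigma\sigma'}=\mu_0$:
$$
(1+2\mu_0)\sum_\sigma\sqrt{\nu_\sigma}\,y_\sigma=-b\sqrt{\nu_\up\nu_\dn}+O(b^2+\eta).
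$$
Finally, $n-1=2\sum_\sigma\sqrt{\nu_\sigma}\,x_\sigma+|x|^2+\|u\|^2$, so
$$
\av{(n-1)A^*}=-\frac{2b\sqrt{\nu_\up\nu_\dn}}{1+2\mu_0}+O(b^2+\eta).
$$
Restoring units gives Eq.~(\ref{eq:contrast}) and proves statement (2).

\begin{thebibliography}{99}
\bibitem{Goldman2014} N. Goldman, G. Juzeli\=unas, P. \"Ohberg, and I. B. Spielman, Rep. Prog. Phys. \textbf{77}, 126401 (2014).
\bibitem{YLi2012} Y. Li, L. P. Pitaevskii, and S. Stringari, Phys. Rev. Lett. \textbf{108}, 225301 (2012).
\bibitem{Ho2011} T.-L. Ho and S. Zhang, Phys. Rev. Lett. \textbf{107}, 150403 (2011).
\bibitem{Lin2011} Y.-J. Lin, K. Jim\'enez-Garc\'ia, and I. B. Spielman, Nature \textbf{471}, 83 (2011).
\bibitem{Putra2020} A. Putra \textit{et al.}, Phys. Rev. Lett. \textbf{124}, 053605 (2020).
\bibitem{Chisholm2026} C. S. Chisholm \textit{et al.}, Science \textbf{391}, 480 (2026).
\bibitem{Burdick2016} N. Q. Burdick, Y. Tang, and B. L. Lev, Phys. Rev. X \textbf{6}, 031022 (2016).
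\bibitem{Kolkowitz2017} S. Kolkowitz \textit{et al.}, Nature \textbf{542}, 66 (2017).
\bibitem{Li2016} J. Li, W. Huang, B. Shteynas, S. Burchesky, F. \c{C}. Top, E. Su, J. Lee, A. O. Jamison, and W. Ketterle, Phys. Rev. Lett. \textbf{117}, 185301 (2016); arXiv:1606.03514.
\bibitem{Li2017} J.-R. Li \textit{et al.}, Nature \textbf{543}, 91 (2017); arXiv:1610.08194.
\bibitem{Khamehchi2016} M. A. Khamehchi \textit{et al.}, Nat. Commun. \textbf{7}, 10867 (2016).
\bibitem{Reitter2017} M. Reitter \textit{et al.}, Phys. Rev. Lett. \textbf{119}, 200402 (2017).
\bibitem{Li2019} J.-R. Li, B. Shteynas, and W. Ketterle, Phys. Rev. A \textbf{100}, 033406 (2019).
\bibitem{Andersen2006} M. F. Andersen \textit{et al.}, Phys. Rev. Lett. \textbf{97}, 170406 (2006).
\bibitem{Bhattacharya2007} M. Bhattacharya, ``Lattice with a twist: helical waveguides for ultracold matter,'' arXiv:0707.1916.
\bibitem{Okulov2012} A. Yu. Okulov, ``Cold matter trapping via slowly rotating helical potential,'' arXiv:1005.4213.
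\bibitem{Kartashov2013} Y. V. Kartashov, V. A. Vysloukh, and L. Torner, ``Dynamics of topological light states in spiraling structures,'' arXiv:1307.7898.
\bibitem{Wang2018} S. Wang, G. Ma, and C. T. Chan, ``Topological transport of sound mediated by spin-redirection geometric phase,'' arXiv:1608.03976.
\bibitem{Brand2009} J. Brand, T. J. Haigh, and U. Z\"ulicke, Phys. Rev. A \textbf{80}, 011602(R) (2009).
\bibitem{Campbell2011} D. L. Campbell, G. Juzeli\=unas, and I. B. Spielman, Phys. Rev. A \textbf{84}, 025602 (2011).
\bibitem{Wu2009} C. Wu, Mod. Phys. Lett. B \textbf{23}, 1 (2009).
\bibitem{Martone2021} G. I. Martone and S. Stringari, SciPost Phys. \textbf{11}, 092 (2021).
\bibitem{Simon1978} B. Simon, J. Funct. Anal. \textbf{28}, 377 (1978).
\end{thebibliography}

\end{document}
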